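\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\om}{\omega}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Symmetric Chabauty using a dimension count]{Partially relative symmetric Chabauty using a dimension count}
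\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the ``partially relative'' symmetric Chabauty theorem of Box, Gajovi\'c and Goodman. Inside a residue disc, the Coleman integrals cut out a polydisc of the same dimension as the known family of divisors, and the identity theorem forces this polydisc into the family. The argument needs none of the original hypotheses on the supports of the divisors or the ramification of the maps. Over $\Q$ it applies at every odd prime of good reduction, in every degree.
\end{abstract}
\maketitle

\section{Introduction}
Suppose that a residue disc on the symmetric power $X^{(n)}$ of a curve meets a known family of divisors. How can one certify that all rational points of the disc belong to that family? Box, Gajovi\'c and Goodman answered this with a rank criterion, the main theorem of their article \cite[Theorem 2.6]{bgg}. Here we give a simpler proof of their criterion, under weaker hypotheses (Theorem \ref{main} and Corollary \ref{original}). Over $\Q$ the result reads as follows, with tildes denoting reduction mod $p$.

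\begin{theorem}\label{overQ}
Let $\rho_j\colon X\to C_j$, for $1\leq j\leq h$, be non-constant maps of curves over $\Q$, and let $p$ be an odd prime of good reduction for these curves. Let
\[
\cQ=\cQ_0+\rho_1^*D_1+\cdots+\rho_h^*D_h\in X^{(n)}(\Q),
\]
where $\cQ_0$ is effective and $D_j\in C_j^{(\ell_j)}(\Q)$, and put $\lambda=\sum_j\ell_j$. Suppose that there are $n-\lambda$ integral annihilating differentials, of trace zero for every $\rho_j$, whose reductions are linearly independent modulo $H^0(\wt X,\Omega(-\wt\cQ))$. Then every point of $X^{(n)}(\Q)$ reducing to $\wt\cQ$ lies in $\cQ_0+\sum_j\rho_j^*C_j^{(\ell_j)}(\overline{\Q})$.
\end{theorem}

Criteria of this kind go back to Siksek \cite[Theorems 3.2 and 4.3]{siksek}, who treated the cases where the family is a single point or consists of the fibres of one map. The general case was the principal tool with which \cite{bgg} found the cubic points on $X_0(N)$ for $N\in\{53,57,61,65,67,73\}$ and the isolated quartic points on $X_0(65)$. That application also involves a second-order criterion and a Mordell--Weil sieve computation, which we do not revisit. For a recent use of symmetric Chabauty over $\Q(\sqrt5)$, see Cai and Keller \cite[Appendix A]{caikeller}.

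The proof in \cite[\S\S2.6--2.8]{bgg} works with explicit local equations for the family. It studies traces in extensions of Krull domains, puts $\rho_j$ in normal form at each ramified point, and characterises pullbacks by relations among symmetric functions. A minimal valuation argument then shows that an unknown rational point satisfies these relations. Our observation is that no equations for the family need to be found: it suffices to know its \emph{dimension}. All four steps are then replaced by one lemma on power series (Lemma \ref{rigid}), whose proof uses only the contraction principle, the constant rank theorem and the identity theorem.

The remaining ingredients are not new. Elementary symmetric functions serve as coordinates on $X^{(n)}$ in the formal immersion arguments of Kamienny \cite{kamienny} and of Derickx, Kamienny, Stein and Stoll \cite{dkss}. They are combined with the logarithmic form of Newton's identities in \cite[\S2.7]{bgg}, and Lemma \ref{linear} is a compact version of that computation. We rescale a residue disc so as to obtain restricted power series, as do Edixhoven and Lido \cite[\S3]{el}. Finally, Park \cite{park} regards the zero locus of the integrals as an analytic space and compares it with algebraic subvarieties of $X^{(n)}$. In her general setting, the containment of its positive-dimensional components in the special set is an assumption.

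\section{The symmetric Chabauty theorem}
We first fix coordinates on a residue disc and list the standard facts about integration that we use. We then state the theorem, and prove it by means of two lemmas. All curves are smooth, projective and geometrically irreducible.

\subsection{Coordinates on a residue disc}\label{coords}
Let $F/\Q_p$ be a finite extension with ring of integers $R$, uniformiser $\pi$, residue field $\kappa$ and valuation $v$, where $v(\pi)=1$. We write $R\langle x\rangle$ for the ring of \emph{restricted} power series in a tuple of variables $x$, that is, those whose coefficients tend to $0$. This ring is $\pi$-adically complete.

Let $X/F$ be a curve with a smooth projective model $\cX/R$ and special fibre $\wt X$. Consider $\cQ\in X^{(n)}(F)$, and suppose that its reduction is $\wt\cQ=\sum_a m_a\,a$, where $a$ runs over distinct points of $\wt X(\kappa)$. The \emph{residue disc} of $\cQ$ is the open set $\Delta\subset X^{(n)}(F)$ of divisors reducing to $\wt\cQ$.

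Choose $t_a$ with $\widehat\O_{\cX,a}=R[[t_a]]$. For $\cP\in\Delta$, let $P_{a,1},\ldots,P_{a,m_a}\in X(\overline F)$ be the points of $\cP$ reducing to $a$, with multiplicity, and define $n$ numbers $x_{a,b}=x_{a,b}(\cP)$ by
\begin{equation}\label{defx}
\prod_{i=1}^{m_a}\bigl(1-t_a(P_{a,i})T\bigr)=1-\pi\,\xi_a(T),\qquad \xi_a(T)=\sum_{b=1}^{m_a}x_{a,b}T^b.
\end{equation}
Thus the $\pi x_{a,b}$ are elementary symmetric functions, up to sign. These coordinates have two properties.
\begin{itemize}
\item[(a)] The map $x=(x_{a,b})\colon\Delta\to R^n$ is an isomorphism of $F$-analytic manifolds.
\item[(b)] If $S\subset X^{(n)}$ is Zariski closed, then $S(F)\cap\Delta$ is the common zero set of some elements of $R\langle x\rangle$.
\end{itemize}
Indeed, taking invariants commutes with flat base change. So the completed local ring of $\cX^n/S_n$ at $\wt\cQ$ is obtained from that of $\cX^n$, at a point above $\wt\cQ$, by taking invariants under the stabiliser $\prod_aS_{m_a}$. By the fundamental theorem on symmetric functions, it is the power series ring $R[[\pi x]]$. Points of $\Delta$ correspond to local $R$-algebra maps from this ring to $R$, which gives (a). For (b), take an affine neighbourhood of $\wt\cQ$ in $\cX^n/S_n$; it contains all points of $\Delta$. Equations for $S$ on its generic fibre, multiplied by a power of $\pi$, lie in $R[[\pi x]]\subset R\langle x\rangle$.

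From now on we identify $\Delta$ with $R^n$.

\subsection{Coleman integration}\label{integration}
For a regular differential $\om$ and a divisor $D$ of degree $0$ on $X$, we denote the Coleman integral by $\int_D\om$. We need the following properties, for which see \cite[Section II]{coleman} and \cite[\S2]{siksek}; the third is \cite[Lemma 2.2]{siksek}.
\begin{itemize}
\item[(i)] The integral is linear in $\om$, additive in $D$, depends only on the class of $D$, and is unchanged by finite extension of $F$.
\item[(ii)] If $P,Q\in X(\overline F)$ both reduce to $a$, and $\om=\sum_{b\geq1}c_bt_a^{b-1}\dd t_a$, then
\[
\int_{P-Q}\om=\sum_{b\geq1}\frac{c_b}{b}\bigl(t_a(P)^b-t_a(Q)^b\bigr).
\]
\item[(iii)] For a non-constant map $\rho\colon X\to C$ of curves with good reduction and a divisor $D$ of degree $0$ on $C$, we have $\int_{\rho^*D}\om=\int_D\Tr_\rho(\om)$.
\end{itemize}
If $X$ is defined over a number field $K$ and has good reduction at a prime $\rr$, a regular differential $\om$ on $X_{K_\rr}$ is called \emph{annihilating} if $\int_D\om=0$ for all $[D]\in J(X)(K)$.

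\subsection{The main theorem}
Let $\rho_j\colon X\to C_j$, for $1\leq j\leq h$, be non-constant maps of curves over a number field $K$; we allow $h=0$. Consider
\[
\cQ=\cQ_0+\rho_1^*D_1+\cdots+\rho_h^*D_h\in X^{(n)}(K),
\]
where $\cQ_0$ is effective and $D_j\in C_j^{(\ell_j)}(K)$, and put $\lambda=\ell_1+\cdots+\ell_h$. Let $\rr$ be a prime of $K$ at which $X$ and the $C_j$ have good reduction, lying above $p$ with ramification index $e_\rr$. Let $\cX$ be a smooth projective model of $X$ over $\O_{K_\rr}$. We write $\cV_0$ for the space of annihilating differentials with $\Tr_{\rho_j}(\om)=0$ for all $j$, and $\wt\cV_0$ for the reduction of $\cV_0\cap H^0(\cX,\Omega)$ mod $\rr$.

\begin{theorem}\label{main}
Assume that $p\geq e_\rr+2$, and that
\begin{equation}\label{rank}
\wt\cV_0\cap H^0\bigl(\wt X,\Omega(-\wt\cQ)\bigr)\ \text{ has codimension at least $n-\lambda$ in }\ \wt\cV_0.
\end{equation}
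Then every $\cP\in X^{(n)}(K)$ with the same reduction mod $\rr$ as $\cQ$ lies in
\[
\cQ_0+\rho_1^*C_1^{(\ell_1)}(\overline K)+\cdots+\rho_h^*C_h^{(\ell_h)}(\overline K).
\]
\end{theorem}

The proof is given in Section \ref{proofsec}. Theorem \ref{overQ} is the case $K=\Q$.

To recover the original statement, write $\cQ=n_1Q_1+\cdots+n_kQ_k$ with distinct $Q_i\in X(\overline K)$, and reduce these points modulo a fixed prime above $\rr$. Let $\wt{\mathcal A}$ be the matrix with one row for each element $\wt\om$ of a basis of $\wt\cV_0$. This row lists, for $i=1,\ldots,k$, the first $n_i$ coefficients of $\wt\om$ with respect to a uniformiser at $\wt Q_i$. (In \cite{bgg} the columns carry signs, which do not affect the rank.)

\begin{corollary}[{\cite[Theorem 2.6]{bgg}}]\label{original}
The conclusion of Theorem \ref{main} holds under the following hypotheses.
\begin{itemize}
\item[(1)] The divisors $\rho_j^*D_j$ have pairwise disjoint supports, and the ramification degree of $\rho_j$ at each point of $\rho_j^*D_j$ is prime to $p$.
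\item[(2)] We have $p\geq N+2$, where $N$ is the largest ramification index of $p$ in the fields $K(Q_i,Q_j)$.
\item[(3)] The matrix $\wt{\mathcal A}$ has rank $n-\lambda$.
\end{itemize}
\end{corollary}
\begin{proof}
Since $N\geq e_\rr$, (2) gives $p\geq e_\rr+2$. An element of $\wt\cV_0\cap H^0(\wt X,\Omega(-\wt\cQ))$ vanishes to order at least $n_i$ at each $\wt Q_i$, so its coordinate vector lies in the left kernel of $\wt{\mathcal A}$. The codimension in \eqref{rank} is therefore at least the rank of $\wt{\mathcal A}$.
\end{proof}

\begin{remark}
Hypothesis (1) plays no role. In particular, Theorem \ref{main} allows the divisors $\rho_1^*\rho_1(Q)+\rho_2^*\rho_2(Q)$, whose exclusion is pointed out in \cite[Remark 2.11]{bgg}. Over $\Q$, the general bound $p\geq n(n-1)+2$ of \cite[Remark 2.8]{bgg} becomes $p\geq3$.
\end{remark}

\subsection{Two lemmas on power series}
We return to the notation of Section \ref{coords}. The first lemma says that a Coleman integral, divided by $\pi$, is affine linear mod $\pi$ on $\Delta$. It is the only place where the size of $p$ matters.

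\begin{lemma}\label{linear}
Suppose that $p\geq v(p)+2$. Let $\om\in H^0(\cX,\Omega)$ have the expansions $\sum_{b\geq1}c_{a,b}t_a^{b-1}\dd t_a$, with $c_{a,b}\in R$. Then the function $\cP\mapsto\pi^{-1}\int_{\cP-\cQ}\om$ on $\Delta$ is given by a series $f_\om\in R\langle x\rangle$ with
\[
f_\om\equiv\mathrm{constant}+\sum_a\sum_{b=1}^{m_a}c_{a,b}\,x_{a,b}\pmod\pi.
\]
\end{lemma}
\begin{proof}
Let $L_a$ be the $R[x]$-linear map sending $T^b$ to $c_{a,b}$ for each $b\geq1$, and put
\[
\Phi=\sum_{s\geq1}\frac{\pi^{s-1}}{s}\sum_aL_a(\xi_a^s).
\]
From $\ord_p(s)\leq(s-1)/(p-1)$ and $v(p)\leq p-2$ we get $v(\pi^{s-1}/s)\geq(s-1)/(p-1)$. Hence $\Phi\in R\langle x\rangle$, and mod $\pi$ only the term $s=1$ survives. That term is the linear form in the statement.

Now let $\cP\in\Delta$. Applying $-\log$ to \eqref{defx} gives the identity of formal series in $T$
\[
\sum_{b\geq1}\frac{T^b}{b}\sum_{i=1}^{m_a}t_a(P_{a,i})^b=\sum_{s\geq1}\frac{\pi^s}{s}\,\xi_a(T)^s.
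\]
Replace each $T^b$ by $c_{a,b}$. The terms on the right may then be summed in any order, because $\xi_a(T)^s\in R[T]$ and $\pi^s/s\to0$. Summing over $a$, we obtain
\[
\sum_a\sum_{i=1}^{m_a}\sum_{b\geq1}\frac{c_{a,b}}{b}\,t_a(P_{a,i})^b=\pi\,\Phi(\cP).
\]
Subtract the same equation for $\cQ$. By (i) and (ii) the left side becomes $\int_{\cP-\cQ}\om$, so we may take $f_\om=\Phi-\Phi(\cQ)$.
\end{proof}

The second lemma is the dimension count.

\begin{lemma}\label{rigid}
Let $f_1,\ldots,f_{n-\lambda}\in R\langle x_1,\ldots,x_n\rangle$ reduce mod $\pi$ to polynomials of degree $1$ with linearly independent linear parts, and let $W\subset R^n$ be their common zero set. Let $U$ be a non-empty $F$-analytic manifold of dimension $\lambda$, and $\varphi\colon U\to R^n$ an analytic map with finite fibres and image in $W$. Then every $g\in R\langle x\rangle$ that vanishes on $\varphi(U)$ vanishes on $W$.
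\end{lemma}
\begin{proof}
After an invertible affine change of variables over $R$, we may write $x=(w,y)\in R^{n-\lambda}\times R^\lambda$ and
\[
(f_1,\ldots,f_{n-\lambda})=w-\pi H(w,y),\qquad H\in R\langle w,y\rangle^{n-\lambda}.
\]
The map $w\mapsto\pi H(w,y)$ is a contraction of the complete space $R\langle y\rangle^{n-\lambda}$, so it has a fixed point $\gamma$. For each value $y\in R^\lambda$ it is also a contraction of $R^{n-\lambda}$, whose only fixed point is then $\gamma(y)$. Hence
\[
W=\{(\gamma(y),y)\mid y\in R^\lambda\}.
\]

In particular $y$ is injective on $W$, so $\psi=y\circ\varphi\colon U\to R^\lambda$ has finite fibres. Choose a point of $U$ at which the derivative of $\psi$ attains its maximal rank $r$. The rank is constant near this point. As $F$ has characteristic $0$, the constant rank theorem \cite[Part II, Chapter III]{serre} provides local analytic coordinates in which $\psi$ is $(z_1,\ldots,z_\lambda)\mapsto(z_1,\ldots,z_r,0,\ldots,0)$. Since the fibres are finite, $r=\lambda$, and $\psi(U)$ contains an open ball.

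The series $g(\gamma(y),y)\in R\langle y\rangle$ vanishes on this ball, so its Taylor expansion about a point of the ball is zero. A restricted series agrees with that expansion on all of $R^\lambda$. Thus $g$ vanishes on $W$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofsec}
The variety $Z=\prod_jC_j^{(\ell_j)}$ is smooth and projective of dimension $\lambda$. Consider the $K$-morphism
\[
\varphi\colon Z\to X^{(n)},\qquad(E_1,\ldots,E_h)\mapsto\cQ_0+\rho_1^*E_1+\cdots+\rho_h^*E_h.
\]
Its image $S$ is Zariski closed. Its fibres are finite, because each $E_j$ is supported on the image under $\rho_j$ of the support of $\varphi(E_1,\ldots,E_h)$. Since $S(\overline K)=\varphi(Z(\overline K))$, we have to show that $\cP$ lies on $S$.

Let $F/K_\rr$ be a finite unramified extension over whose residue field all points of $\wt\cQ$ are defined. Then $v(p)=e_\rr$. Let $\Delta\subset X^{(n)}(F)$ be the residue disc of $\cQ$, identified with $R^n$ by (a).

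By \eqref{rank}, there are $\om_1,\ldots,\om_{n-\lambda}\in\cV_0\cap H^0(\cX,\Omega)$ whose reductions are linearly independent modulo $H^0(\wt X,\Omega(-\wt\cQ))$. They remain so after extension of the residue field to $\kappa$. The linear form in Lemma \ref{linear} depends linearly on $\om$, and it is zero mod $\pi$ exactly when $\wt\om\in H^0(\wt X,\Omega(-\wt\cQ))$. So the series $f_i=f_{\om_i}$ satisfy the hypothesis of Lemma \ref{rigid}. Their zero set $W$ contains $\cP$, because $[\cP-\cQ]\in J(X)(K)$ and the $\om_i$ are annihilating.

Let $U\subset Z(F)$ be the inverse image of $\Delta$. It is open and contains $(D_1,\ldots,D_h)$, so it is a non-empty $F$-analytic manifold of dimension $\lambda$. For $E=(E_1,\ldots,E_h)\in U$, property (iii) gives
\[
\int_{\varphi(E)-\cQ}\om_i=\sum_{j=1}^h\int_{E_j-D_j}\Tr_{\rho_j}(\om_i)=0,
\]
so $\varphi(U)\subset W$. By (b), the set $S(F)\cap\Delta$ is cut out by elements of $R\langle x\rangle$. These vanish on $\varphi(U)$, hence on $W$ by Lemma \ref{rigid}, and in particular at $\cP$. So $\cP$ lies on $S$. \qed

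\section{Two examples}
We end with two examples on the scope of the theorem. Neither is used above.

\begin{example}
Our proof allows distinct points of $\cQ$ to have the same reduction. According to \cite[Remark 2.7]{bgg}, hypothesis (3) rules this out, but the case does occur. Let $X$ be the curve $y^2=4x^5+1$. It is a quotient of the Fermat quintic, so $J(X)(\Q)$ is finite \cite{faddeev}. For $\rho=x\colon X\to\P^1$, every regular differential therefore lies in $\cV_0$. Take
\[
\cQ=\rho^*(2)=(2,\sqrt{129})+(2,-\sqrt{129}),
\]
so that $n=2$ and $\lambda=1$. For $p\in\{3,43\}$ both points reduce to $(2,0)$, where $\dd x/y$ does not vanish. Thus $\wt{\mathcal A}$ has two proportional non-zero columns, and its rank is $1=n-\lambda$. Here $N=2$, so at $p=43$ all of (1)--(3) hold. At $p=3$ hypothesis (2) fails, but Theorem \ref{main} still applies.
\end{example}

\begin{example}
Theorem \ref{overQ} is false for $p=2$. The elliptic curve
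\[
X_0(15)\colon\ y^2+xy+y=x^3+x^2-10x-10
\]
has rank $0$ and good reduction at $2$ \cite{cremona}. Take $h=0$, $n=1$ and $\cQ=O$. The invariant differential is annihilating and has no zero mod $2$, so \eqref{rank} holds. However, the rational point $(-13/4,9/8)$ also reduces to $\wt O$.
\end{example}

\begin{thebibliography}{DKSS23}

\bibitem[BGG23]{bgg}
J.~Box, S.~Gajovi\'c and P.~Goodman, \emph{Cubic and quartic points on modular curves using generalised symmetric Chabauty}, Int. Math. Res. Not. IMRN (2023), no.~7, 5604--5659. Numbering as in arXiv:2102.08236.

\bibitem[CK26]{caikeller}
Y.~Cai and T.~Keller, \emph{Explicit Coleman integration over finite extensions of $\Q_p$}, preprint (2026), arXiv:2610.33970.

\bibitem[Col85]{coleman}
R.~F. Coleman, \emph{Torsion points on curves and $p$-adic abelian integrals}, Ann. of Math. (2) \textbf{121} (1985), 111--168.

\bibitem[Cre97]{cremona}
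J.~E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem[DKSS23]{dkss}
M.~Derickx, S.~Kamienny, W.~Stein and M.~Stoll, \emph{Torsion points on elliptic curves over number fields of small degree}, Algebra Number Theory \textbf{17} (2023), 267--308.

\bibitem[EL23]{el}
B.~Edixhoven and G.~Lido, \emph{Geometric quadratic Chabauty}, J. Inst. Math. Jussieu \textbf{22} (2023), 279--333.

\bibitem[Fad61]{faddeev}
D.~K. Faddeev, \emph{The group of divisor classes on some algebraic curves}, Soviet Math. Dokl. \textbf{2} (1961), 67--69.

\bibitem[Kam92]{kamienny}
S.~Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. \textbf{109} (1992), 221--229.

\bibitem[Par16]{park}
J.~Park, \emph{Effective Chabauty for symmetric powers of curves}, preprint (2016), arXiv:1606.05195.

\bibitem[Ser92]{serre}
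J.-P. Serre, \emph{Lie algebras and Lie groups}, 2nd ed., Lecture Notes in Math. 1500, Springer, 1992.

\bibitem[Sik09]{siksek}
S.~Siksek, \emph{Chabauty for symmetric powers of curves}, Algebra Number Theory \textbf{3} (2009), 209--236.

\end{thebibliography}
\end{document}
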